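\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\P}{\operatorname{\mathbb{P}}}
\newcommand{\E}{\operatorname{\mathbb{E}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\PO}{\mathcal{P}_{\Omega}}
\newcommand{\POc}{\mathcal{P}_{\Omega^\perp}}
\newcommand{\PT}{\mathcal{P}_T}
\newcommand{\PTp}{\mathcal{P}_{T^\perp}}
\newcommand{\Ber}{\operatorname{Ber}}
\newcommand{\nmin}{n_{\min}}

\title{Robust Principal Component Analysis\\ without a Dual Certificate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cand\`es, Li, Ma and Wright proved that a convex program, Principal Component Pursuit, recovers an incoherent low-rank matrix exactly when a constant fraction of its entries, chosen at random, are corrupted. We give a short, self-contained proof of their theorem. Instead of constructing a dual certificate, we show that no perturbation places much of its weight on the corrupted entries. A comparison made one entry at a time reduces this to two scalar Chernoff bounds for a matrix of random signs. The proof gives more than the original statement: the rank may be of order $n/(\mu\log n)$ rather than $n/(\mu\log^2 n)$, and the errors, including their signs, may be chosen after their locations have been drawn.
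\end{abstract}

\section{Introduction}

\subsection{Motivation}

Let $M=L_0+S_0$ be a real $n_1\times n_2$ matrix, where $L_0$ has low rank and $S_0$ has few nonzero entries. We observe $M$ and would like to find both summands. \emph{Principal Component Pursuit} (PCP) attempts this by solving
\begin{equation}\label{eq:pcp}
\begin{array}{ll}
\text{minimize} & \quad \|L\|_*+\lambda\|S\|_1\\
\text{subject to} & \quad L+S=M,
\end{array}
\end{equation}
where $\|L\|_*$ is the sum of the singular values of $L$ and $\|S\|_1=\sum_{ij}|S_{ij}|$. The main theorem of Cand\`es, Li, Ma and Wright \cite{CLMW} says that PCP is exact even when the rank is nearly proportional to the dimension and a constant fraction of the entries are wrong. Its proof builds a dual certificate in two parts, one by a random iteration and one by inverting a random operator. Is such a construction needed?

\subsection{A direct approach}

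It is not. A certificate has to satisfy two systems of linear equations at once, one coming from $L_0$ and one from $S_0$, and reconciling them is the source of the work. The primal problem asks only for an inequality: we need a uniform bound on the sum of $|H_{ij}|$ over the corrupted locations, for all $H$ in the unit ball of a suitable norm. We compare this sum with the linear form $\sum E_{ij}H_{ij}$, where $E$ is a sparse matrix of random signs. A linear form can be split by an orthogonal projection, and H\"older's inequality bounds each of the two pieces.

\subsection{What must be assumed?}

A matrix with one nonzero entry is both sparse and of low rank, so some hypothesis is necessary. We use those of \cite{CLMW}. Let $L_0=U\Sigma V^*$ be a compact singular value decomposition and let $r$ be the rank. The incoherence conditions with parameter $\mu$, which go back to \cite{CR}, are
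\begin{equation}\label{eq:inc}
\max_i\|U^*e_i\|^2\le\frac{\mu r}{n_1},\qquad \max_j\|V^*e_j\|^2\le\frac{\mu r}{n_2},
\end{equation}
and
\begin{equation}\label{eq:joint}
\max_{i,j}|(UV^*)_{ij}|\le\sqrt{\frac{\mu r}{n_1n_2}}.
\end{equation}
The matrix $L_0$ is fixed, and the set $\Omega$ of corrupted locations is random.

\subsection{Main result}

Throughout, $n=\max(n_1,n_2)\ge3$ and $\nmin=\min(n_1,n_2)$.

\begin{theorem}\label{thm:main}
There is a numerical constant $\rho_s>0$ with the following property. Let $L_0$ obey \eqref{eq:inc}--\eqref{eq:joint}, let $\Omega$ be a uniformly random set of $m$ locations, and assume that
\begin{equation}\label{eq:main}
\mu r\le\frac{\nmin}{4\log n}\qquad\text{and}\qquad m\le\rho_s\,n_1n_2.
\end{equation}
Then with probability at least $1-48n^{-10}$, for every $S_0$ that vanishes outside $\Omega$, the pair $(L_0,S_0)$ is the unique solution of \eqref{eq:pcp} with $M=L_0+S_0$ and $\lambda=1/\sqrt n$.
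\end{theorem}

Theorem 1.1 of \cite{CLMW} has the same $\lambda$ and the same condition on $m$, assumes $\mu r\le\rho_r\nmin/\log^2n$, and asserts success with probability $1-cn^{-10}$. It follows from Theorem \ref{thm:main}, for square and rectangular matrices alike, with $\rho_r=1/4$ and $c=2^{10}$. (This value of $c$ leaves nothing to prove when $n\le2$.)

Our statement is stronger in two respects. It saves a factor $\log n$ in the rank. Also, in \cite{CLMW} the signs of the errors are fixed before $\Omega$ is drawn, whereas here a single event serves for all $S_0$.

\subsection{Connections with prior work and innovations}

The proof in \cite{CLMW} first passes to random signs, by an elimination theorem and a derandomization argument. It then shows that an approximate dual certificate suffices, and builds one from the golfing scheme of Gross \cite{Gross} and a Neumann series. Checking the certificate takes five norm estimates. These rest on three concentration results for sampling operators, two of which are imported from \cite{CR}. The later analyses of Ganesh et al.\ \cite{Ganesh}, Li \cite{Li} and Chen et al.\ \cite{CJSC}, which allow denser errors or missing entries, also construct certificates by golfing. The deterministic results of \cite{CSPW,HKZ} avoid golfing and hold for all signs, but the fraction of errors they tolerate decreases as the rank grows. A footnote in \cite{CLMW} announces recovery for all signs when the rank is bounded. For matrix completion without errors, Hariri \cite{Hariri} and Yan et al.\ \cite{Yan} have recently reached a single logarithm under \eqref{eq:inc} alone, through moment estimates for polynomial certificates.

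Our proof uses none of these results. It has no certificate, no splitting of the sample, no operator inverse and no concentration inequality for sampling operators. The two random estimates that remain (Lemma \ref{lem:signs}) concern a matrix with independent entries and a fixed projection of it. More involved versions of both occur in \cite{CLMW}, in the analysis of the Neumann series.

The tools we do use have a history. Lemma \ref{lem:primal} is a condition of null space type, as in compressed sensing \cite{CDD}, and it starts from the same subgradient inequality as \cite{CLMW}. Lemma \ref{lem:compare} is a form of the classical symmetrization and contraction argument \cite[Lemma 6.3 and Theorem 4.12]{LT}. We prove the case we need by merging those two steps. The idea of removing absolute values by contraction, and then bounding the largest entry of a projected sign vector, comes from the theory of $\ell_1$ subspace embeddings; see Talagrand \cite{Tal90} and especially Cohen and Peng \cite[Section 8]{CP}. Contraction has also been used to obtain statistical error bounds for robust low-rank estimators \cite{EvdG}.

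The closest inequality in the robust PCA literature is due to Gong, Lai and Ma \cite{GLM}, who study a nonconvex formulation. They prove a bound like \eqref{eq:good} below for $H$ in the tangent space at $L_0$. Their proof uses chaining, and requires an error rate $O(1/\log n)$ and $\mu r^2=O(\nmin/\log^2n)$.

What we add is the observation that contraction can be applied on the unit ball of the mixed norm \eqref{eq:norm}. This treats all perturbations at once, in the tangent space or not, and exact recovery follows directly. To our knowledge, this proof and the two improvements in Theorem \ref{thm:main} are new.

\subsection{Implications for the fraction of corrupted entries}

To keep the proof of Theorem \ref{thm:main} self-contained, we bound the norm of a random matrix crudely, and the resulting $\rho_s$ is tiny. If the classical sharp bound is quoted instead, the same argument gives realistic values.

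\begin{theorem}\label{thm:explicit}
Let $0<\rho_s<1/2$ and $\gamma>0$ satisfy $8\rho_s\gamma^2<1$. There are $\rho_r,c>0$, depending only on $\rho_s$ and $\gamma$, such that if \eqref{eq:main} is replaced by
\[
\mu r\le\rho_r\,\nmin/\log n\qquad\text{and}\qquad m\le\rho_s\,n_1n_2,
\]
then the conclusion of Theorem \ref{thm:main} holds for $\lambda=\gamma/\sqrt n$ with probability at least $1-cn^{-10}$.
\end{theorem}

Thus $\lambda=1/\sqrt n$ corrects any fixed fraction of errors below $1/8$, and $\lambda=1/(2\sqrt n)$ corrects any fixed fraction below $1/2$. Neither the fraction $1/2$ nor the order $n/\log n$ for $\mu r$ can be improved; see Section \ref{sec:sharp}.

\subsection{Notation}

We write $\|X\|$ for the operator norm, $\|X\|_F$ for the Frobenius norm and $\|X\|_\infty$ for the largest absolute value of an entry. The inner product $\ip XY=\sum X_{ij}Y_{ij}$ obeys $|\ip XY|\le\|X\|_\infty\|Y\|_1$ and $|\ip XY|\le\|X\|\,\|Y\|_*$. The operator $\PO$ keeps the entries in $\Omega$ and erases the others, and $\POc X=X-\PO X$. The orthogonal projections associated with the tangent space $T$ at $L_0$ are
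\[
\PTp X=(I-UU^*)X(I-VV^*),\qquad \PT X=X-\PTp X.
\]
Finally, $\Omega\sim\Ber(\rho)$ means that each location belongs to $\Omega$ with probability $\rho$, independently of the others.

\subsection{Organization of the paper}

Section \ref{sec:arch} reduces Theorem \ref{thm:main} to two lemmas, and Section \ref{sec:proofs} proves them. These two sections contain the whole proof. Section \ref{sec:disc} comments on the hypotheses. The Appendix proves Theorem \ref{thm:explicit} and gives the examples showing sharpness.

\section{Architecture of the Proof}\label{sec:arch}

The argument is organized around the norm
\begin{equation}\label{eq:norm}
N(H)=\|H\|_1+\sqrt n\,\|\PTp H\|_*.
\end{equation}
Call a set $\Omega$ \emph{good} if
\begin{equation}\label{eq:good}
\max_{N(H)\le1}\|\PO H\|_1<\frac14 .
\end{equation}
We show that PCP corrects all errors on a good set, and that a random set is good.

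\subsection{A primal condition for recovery}

\begin{lemma}\label{lem:primal}
Let $\lambda=1/\sqrt n$ and assume $\|UV^*\|_\infty\le\lambda/2$. If $\Omega$ is good and $S_0$ vanishes outside $\Omega$, then $(L_0,S_0)$ is the unique solution of \eqref{eq:pcp}.
\end{lemma}

The assumption on $UV^*$ follows from \eqref{eq:joint} and \eqref{eq:main}, because $n_1n_2=n\,\nmin$ and $\log n\ge1$.

\begin{proof}
Every feasible pair has the form $(L_0+H,S_0-H)$. Let $\Delta(H)$ be its objective value minus that of $(L_0,S_0)$. Take a compact singular value decomposition $\PTp H=U_1\Sigma_1V_1^*$. Since $U^*U_1=0$ and $V^*V_1=0$, we have $\|UV^*+U_1V_1^*\|\le1$, and so
\[
\|L_0+H\|_*\ge\ip{UV^*+U_1V_1^*}{L_0+H}=\|L_0\|_*+\ip{UV^*}{H}+\|\PTp H\|_*.
\]
The triangle inequality on $\Omega$ gives $\|S_0-H\|_1\ge\|S_0\|_1-\|\PO H\|_1+\|\POc H\|_1$. Therefore
\begin{equation}\label{eq:increment}
\Delta(H)\ge\|\PTp H\|_*+\bigl(\lambda-\|UV^*\|_\infty\bigr)\|H\|_1-2\lambda\|\PO H\|_1.
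\end{equation}
The right-hand side is at least $2\lambda\bigl(\tfrac14N(H)-\|\PO H\|_1\bigr)$, which is positive for $H\ne0$ by \eqref{eq:good}.
\end{proof}

\subsection{The Bernoulli model}\label{sec:bernoulli}

As usual, we pass to independent locations. Let $p_k$ be the probability that a uniformly random set of size $k$ is not good. Subsets of good sets are good, so $p_k$ is nondecreasing in $k$. Let $\Omega\sim\Ber(\rho)$, with expected size $\nu=\rho n_1n_2\ge m$. Given its size, $\Omega$ is uniform, and the variance of the size is at most $\nu$. By Chebyshev's inequality,
\begin{equation}\label{eq:transfer}
\P(\Omega\text{ is not good})\ge p_m\,\P(|\Omega|\ge m)\ge p_m\Bigl(1-\frac{\nu}{(\nu-m+1)^2}\Bigr).
\end{equation}
If $m\le\nu/2$, this is at least $p_m/2$, since $(\nu/2+1)^2\ge2\nu$. To prove Theorem \ref{thm:main} with $\rho_s=\rho/2$, it is thus enough to find a numerical constant $\rho>0$ for which
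\begin{equation}\label{eq:goal}
\P(\Omega\text{ is not good})\le24n^{-10},\qquad\Omega\sim\Ber(\rho).
\end{equation}

\subsection{Key lemmas}

Let $0<\rho<1/2$, and put
\[
b=\frac{\rho}{1-\rho}<1,\qquad \ell=\log\frac1{2\rho}>0.
\]
Let $E$ be an $n_1\times n_2$ matrix with independent entries, equal to $1$, $-1$ and $0$ with probabilities $\rho$, $\rho$ and $1-2\rho$. The first lemma replaces absolute values on $\Omega$ by the signs $E$.

\begin{lemma}\label{lem:compare}
Let $\Omega\sim\Ber(\rho)$, let $K$ be a nonempty compact subset of $\{H:\|H\|_1\le1\}$, and set
\[
X=\max_{H\in K}\bigl(\|\PO H\|_1-b\|\POc H\|_1\bigr),\qquad Y=\max_{H\in K}\ip EH.
\]
Then $\P(X\ge t+s)\le s^{-1}\P(Y>t)$ for all $s,t>0$.
\end{lemma}

The gain is that $\ip EH$ is linear in $H$, so that
\begin{equation}\label{eq:split}
\ip EH=\ip{\PT E}{H}+\ip{E}{\PTp H}\le\|\PT E\|_\infty\|H\|_1+\|E\|\,\|\PTp H\|_*.
\end{equation}
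The two terms match those of $N(H)$. The second lemma bounds their coefficients.

\begin{lemma}\label{lem:signs}
Under \eqref{eq:inc}, for every $t>0$,
\begin{enumerate}
\item[(a)] $\P(\|\PT E\|_\infty>t)\le2n^2\exp\bigl(-\ell t^2\nmin/(8\mu r)\bigr)$,
\item[(b)] $\P(\|E\|>t\sqrt n)\le81^n\exp(-\ell t^2n/16)$.
\end{enumerate}
(If $r=0$, then $\PT=0$ and the bound in (a) is read as zero.)
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Take $K=\{H:N(H)\le1\}$ and $s=t=1/12$. Fix $\rho$ by $\ell t^2=240$; in particular $b\le1/12$. By \eqref{eq:split}, $Y\le\max(\|\PT E\|_\infty,\|E\|/\sqrt n)$. Lemma \ref{lem:signs} and \eqref{eq:main} give
\[
\P(Y>1/12)\le2n^{2-120}+(81e^{-15})^n\le2n^{-10}.
\]
By Lemma \ref{lem:compare}, $X<1/6$ with probability at least $1-24n^{-10}$. In that case
\[
\max_{H\in K}\|\PO H\|_1\le X+b<1/4.
\]
This is \eqref{eq:goal}, and Lemma \ref{lem:primal} completes the proof.
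\end{proof}

\section{Proofs of the Key Lemmas}\label{sec:proofs}

\subsection{Proof of Lemma \ref{lem:compare}}

Take $E$ independent of $\Omega$, and number the locations $1,\dots,d$, where $d=n_1n_2$. Put $\xi_i=1$ if $i\in\Omega$ and $\xi_i=-b$ otherwise. The variables
\[
X_k=\max_{H\in K}\Bigl(\sum_{i\le k}E_iH_i+\sum_{i>k}\xi_i|H_i|\Bigr)
\]
lead from $X_0=X$ to $X_d=Y$. Let $\Phi(x)=\max(x-t,0)$. We claim that $\E\Phi(X_{k-1})\le\E\Phi(X_k)$ for $1\le k\le d$.

Condition on all $E_i$ and $\xi_i$ with $i\ne k$, and define
\[
g(x)=\Phi\Bigl(\max_{H\in K}\Bigl(\sum_{i<k}E_iH_i+xH_k+\sum_{i>k}\xi_i|H_i|\Bigr)\Bigr).
\]
Then $\Phi(X_k)=g(E_k)$. The function $g$ is convex, because a maximum of affine functions is convex and $\Phi$ is convex and nondecreasing. Choose $\sigma\in\{1,-1\}$ with $g(\sigma)\ge g(-\sigma)$. There are two cases.
\begin{itemize}
\item If $\xi_k=1$, then $|H_k|=\max(H_k,-H_k)$ gives $\Phi(X_{k-1})=\max(g(1),g(-1))=g(\sigma)$.
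\item If $\xi_k=-b$, then $-b|H_k|\le-b\sigma H_k$ gives $\Phi(X_{k-1})\le g(-b\sigma)\le b\,g(-\sigma)+(1-b)g(0)$.
\end{itemize}
These cases have probabilities $\rho$ and $1-\rho$, and $(1-\rho)b=\rho$. The conditional expectation of $\Phi(X_{k-1})$ is therefore at most
\[
\rho\,g(\sigma)+\rho\,g(-\sigma)+(1-2\rho)g(0),
\]
which is the conditional expectation of $g(E_k)$. This proves the claim.

Since $\|E\|_\infty\le1$, we always have $Y\le1$. Hence
\[
s\,\P(X\ge t+s)\le\E\Phi(X)\le\E\Phi(Y)\le\P(Y>t),
\]
as required. \qed

\subsection{Proof of Lemma \ref{lem:signs}}

Both parts come from one scalar bound. Using $2\rho=e^{-\ell}\le k!/\ell^k$ and $(2k)!\ge(k!)^2$, we have for real $\theta$
\[
\E e^{\theta E_{ij}}=1+2\rho\sum_{k\ge1}\frac{\theta^{2k}}{(2k)!}\le1+\sum_{k\ge1}\frac{\theta^{2k}}{\ell^k\,k!}=e^{\theta^2/\ell}.
\]
If $A$ is a fixed matrix with $\|A\|_F^2\le a$, independence gives $\E e^{\theta\ip EA}\le e^{\theta^2a/\ell}$. For $a,u>0$, Markov's inequality with $\theta=\ell u/(2a)$ yields
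\begin{equation}\label{eq:tail}
\P(\ip EA>u)\le\exp\bigl(-\ell u^2/(4a)\bigr).
\end{equation}

\paragraph{Proof of (a).} The $(i,j)$ entry of $\PT E$ is $\ip{E}{\PT(e_ie_j^*)}$, and by \eqref{eq:inc},
\[
\|\PT(e_ie_j^*)\|_F^2=1-\bigl(1-\|U^*e_i\|^2\bigr)\bigl(1-\|V^*e_j\|^2\bigr)\le\frac{2\mu r}{\nmin}.
\]
Apply \eqref{eq:tail} with $u=t$ to the matrices $\pm\PT(e_ie_j^*)$, of which there are at most $2n^2$, and add the probabilities.

\paragraph{Proof of (b).} This is the standard net argument (see, e.g., \cite{Ver}). Choose maximal $1/4$-separated subsets of the unit spheres of $\R^{n_1}$ and $\R^{n_2}$. Each has at most $9^n$ points, since the open balls of radius $1/8$ around its points are disjoint and lie in a ball of radius $9/8$. Moving unit vectors $x,y$ to their nearest net points changes $x^*Ey$ by at most $\|E\|/2$. So some pair of net points has $\ip{E}{xy^*}\ge\|E\|/2$. Apply \eqref{eq:tail} with $a=1$ and $u=t\sqrt n/2$ to each of the at most $81^n$ pairs, and add the probabilities. \qed

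\section{Discussion}\label{sec:disc}

The proof shows what each hypothesis is for. Condition \eqref{eq:joint} is used only in Lemma \ref{lem:primal}, where it lets the $\ell_1$ term absorb $\ip{UV^*}{H}$. Condition \eqref{eq:inc} is used only in Lemma \ref{lem:signs}(a), and the logarithm in \eqref{eq:main} pays for the union bound over the entries of $\PT E$. The scale $\lambda=1/\sqrt n$ comes from the size of $\|E\|$.

In particular, \eqref{eq:goal} does not require \eqref{eq:joint}. Restricted to $H\in T$, it gives $\|\PO H\|_1\le\frac14\|H\|_1$, and so extends the tangent space inequality of \cite{GLM} to a constant error rate and to $\mu r$ of order $\nmin/\log n$, with failure probability $O(n^{-10})$. We have not considered missing entries, which are the subject of Theorem 1.2 of \cite{CLMW}, or dense noise.

\section{Appendix}

Nothing in this section is needed for Theorem \ref{thm:main}.

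\subsection{Proof of Theorem \ref{thm:explicit}}

By enlarging $c$, we may assume that $n$ is large in terms of $\rho_s$ and $\gamma$. Choose $\rho\in(\rho_s,1/2)$ and $\beta$ with $\sqrt{8\rho}<\beta<1/\gamma$. Then choose $\kappa>1$ with $\kappa b<1$ and $\kappa\beta<1/\gamma$. We quote two classical facts.
\begin{itemize}
\item If the entries of an $n\times n$ matrix are i.i.d.\ from a fixed law with mean zero, variance $v$ and finite fourth moment, then its operator norm divided by $\sqrt n$ tends to $2\sqrt v$ in probability \cite{YBK}.
\item A convex function of independent variables in $[-1,1]$ that is $1$-Lipschitz for the Euclidean norm differs from its median by $u$ or more with probability at most $4e^{-u^2/16}$ \cite[Theorem 6.6]{Tal96}.
\end{itemize}
Regard $E$ as a submatrix of an $n\times n$ matrix with the same entry law, for which $v=2\rho$. The two facts give $\P(\|E\|>\beta\sqrt n)\le n^{-10}$ for large $n$.

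Let $t>0$ be a small constant, fixed below, and put $\rho_r=t^2\min(\gamma^2,\ell/104)$. Then $\|UV^*\|_\infty\le t\lambda$, and Lemma \ref{lem:signs}(a) gives $\P(\|\PT E\|_\infty>t)\le2n^{-11}\le n^{-10}$. For a matrix $H$, write
\[
x=\|\PO H\|_1,\qquad y=\|\POc H\|_1,\qquad z=\sqrt n\,\|\PTp H\|_*.
\]
Apply Lemma \ref{lem:compare} with $K=\{H:\|H\|_1+\beta z/t\le1\}$ and $s=t^2$. By \eqref{eq:split}, $\P(Y>t)\le2n^{-10}$. By homogeneity, except with probability $2t^{-2}n^{-10}$, the set $\Omega\sim\Ber(\rho)$ satisfies
\begin{equation}\label{eq:refined}
x-by-(1+t)\bigl(t(x+y)+\beta z\bigr)\le0\qquad\text{for all }H.
\end{equation}
This property passes to subsets of $\Omega$, so \eqref{eq:transfer} applies to it. Here $m\le(\rho_s/\rho)\nu$ and $\nu\ge\rho n$, so the last factor in \eqref{eq:transfer} is at least $1/2$ for large $n$. Thus \eqref{eq:refined} fails with probability at most $4t^{-2}n^{-10}$ in the uniform model.

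Inequality \eqref{eq:increment} is valid for every $\lambda>0$, and now gives $\Delta(H)/\lambda\ge z/\gamma+y-x-t(x+y)$. Adding $\kappa$ times the nonpositive quantity in \eqref{eq:refined} to the right-hand side, we obtain
\[
\Delta(H)/\lambda\ge(\kappa-1-\eta)\,x+(1-\kappa b-\eta)\,y+\bigl(1/\gamma-\kappa\beta(1+t)\bigr)z,\qquad\eta=t+\kappa t(1+t).
\]
Fix $t$ so small that the three coefficients are positive. Then $\Delta(H)>0$ for every $H\ne0$. \qed

\subsection{Sharpness}\label{sec:sharp}

In both examples $n_1=n_2=n$, $S_0=-\PO L_0$, and $\lambda>0$ is arbitrary.

\paragraph{The fraction of errors.} Let $L_0$ be the matrix of all ones, so that $\mu=r=1$. The feasible pair $(0,M)$ has objective value $\lambda(n^2-m)$, while $(L_0,S_0)$ has value $n+\lambda m$. Hence PCP fails whenever $m\ge n^2/2$.

\paragraph{The logarithm.} We adapt the coupon collector argument of Cand\`es and Tao \cite{CT}. Fix $\rho_s\in(0,1)$, and put $m=\lfloor\rho_sn^2\rfloor$ and $k=\lfloor\log n/(2\log(2/\rho_s))\rfloor$, with $n$ large. Let $L_0$ have ones in its first $k$ rows and zeros elsewhere. It obeys \eqref{eq:inc}--\eqref{eq:joint} with $r=1$ and $\mu=n/k=O(n/\log n)$.

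Under $\Ber(\rho_s/2)$, each column has its first $k$ locations in $\Omega$ with probability at least $n^{-1/2}$, independently of the other columns. So with probability tending to one, some column has this property and $|\Omega|\le m$. By monotonicity, such a column also exists with probability tending to one when $\Omega$ is uniform of size $m$. That column of $M$ is zero. Erasing it from both $L_0$ and $S_0$ preserves feasibility and strictly lowers the objective, so PCP fails.

\end{document}
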